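\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Sharp Alon--Boppana bounds for powered graphs and\\ the second eigenvalue of powered Erd\H{o}s--R\'enyi graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abbe and Ralli bounded the second eigenvalue of the $r$-th power $G^{(r)}$ of a graph from below, in terms of certain minimum degrees. We sharpen their bound so that it is exact for regular trees, with an error term of optimal order that is uniform in $r$. We then remove the minimum degrees: for fixed $r$, every $n$-vertex graph with degrees $n^{o(1)}$ and average distance at most $(1+o(1))\log_q n$ satisfies $\lambda_2(G^{(r)})\ge (r+1)q^{r/2}+rq^{(r-1)/2}-o(1)$. Every family of nonbipartite $(q+1)$-regular Ramanujan graphs attains this value, whatever its girth. Finally, for the Erd\H{o}s--R\'enyi graph of mean degree $d>1$ and $r\sim\e\log n$ with $\e\log d<1/4$, we prove that $\lambda_2(G^{(r)})\sim rd^{r/2}/(1-d^{-1/2})$. This determines the logarithmic factor that Abbe and Ralli asked about, including its constant.
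\end{abstract}

\section{Introduction}

By the Alon--Boppana theorem \cite{nilli}, a large $(q+1)$-regular graph has $\lambda_2\ge 2\sqrt q-o(1)$. Abbe and Ralli \cite{AR} (see also \cite{ABRS}) gave an analogue for the power $G^{(r)}$, in which two vertices are adjacent when their distance in $G$ is at most $r$. Their main theorem states that for $r=\e\cdot\diam(G)$,
\begin{equation}\label{AR}
\lambda_2(G^{(r)})\ge (1-o_\e(1))\sum_{i=0}^r\sqrt{\delta^{(i)}\delta^{(r-i)}},
\qquad
\delta^{(i)}=\min_{x\sim y}|\{v:\dist(x,v)=i,\ \dist(y,v)\ge i\}|.
\end{equation}
For a $(q+1)$-regular graph of large girth the sum is $(r+1)q^{r/2}$. The spectral radius of the powered $(q+1)$-regular tree is larger. It equals
\[
F_r(q):=(r+1)q^{r/2}+rq^{(r-1)/2},
\]
so \eqref{AR} is tight for such graphs only as $q\to\infty$.

\head{Irregular graphs.} A single vertex of degree one makes $\delta^{(i)}=0$ for all $i\ge1$. Hence \eqref{AR} says nothing about sparse Erd\H{o}s--R\'enyi (ER) graphs, which are the graphs that powering was designed for. Without powering, bounds in terms of the average degree are due to Hoory \cite{hoory} and Jiang \cite{jiang}. They can be applied to $G^{(r)}$, but they give a factor $2$ in place of $r+1$. For the nonbacktracking operator of ER graphs the picture is complete: the upper bound is due to Bordenave, Lelarge and Massouli\'e \cite{BLM}, and McKenzie \cite{mckenzie} recently proved the matching lower bound. For powered ER graphs, the best estimate we know of is $|\lambda_2|\le(\log n)^{O(1)}d^{r/2}$ \cite{ABRS}, which builds on the work of Massouli\'e \cite{mas}; see \cite{SM} for the distance matrix. Finding the power of $\log n$ is the third open problem of \cite{AR}.

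\head{This paper.} We first strengthen \eqref{AR} to a bound that recovers $F_r(q)$ (Theorem \ref{main}). Next we show that the same value is forced by the size of one large sphere, with no minimum over edges (Theorem \ref{growth}). This identifies the least possible $\lambda_2(G^{(r)})$ among sparse graphs of a given integer growth rate. It also shows, for fixed $r$, that no girth assumption is needed for powers of Ramanujan graphs to be extremal, which addresses the first open problem of \cite{AR} (Corollary \ref{opt}). Lastly we find the asymptotics of $\lambda_2(G^{(r)})$ for ER graphs (Theorem \ref{ER}). The power of $\log n$ is $1$, and for logarithmic $r$ these graphs miss $F_r(d)$ by exactly the factor $d/(d-1)$.

\section{Results}
\subsection{Notations}

Graphs $G$ are finite and simple. We write $B_i(v)$ and $S_i(v)$ for the ball and the sphere of radius $i$ about $v$. As in \cite{AR}, $G^{(r)}$ has a loop at each vertex, so its adjacency matrix is $A^{(r)}_{xy}=\one(\dist(x,y)\le r)$. Eigenvalues are ordered as $\lambda_1\ge\dots\ge\lambda_n$. Besides $\delta^{(i)}$ we use
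\[
\sigma^{(i)}=\min_{x\sim y}|\{v:\dist(x,v)=i,\ \dist(y,v)=i+1\}|.
\]
Both minima are over ordered pairs of adjacent vertices.

A \emph{path} is a walk with no repeated vertex. A connected graph with $v$ vertices and $e$ edges has \emph{cycle rank} $\chi=e-v+1$. It has at most $2^\chi$ paths between any two given vertices, since two such paths differ by an element of the cycle space. If it has $k$ leaves, then $\sum_u(\deg u-2)_+\le 2\chi-2+k$, unless it is a single vertex. We write whp for ``with probability $1-o(1)$'', and $o_\PP,O_\PP$ for estimates in probability.

\subsection{Alon--Boppana for powered graphs}

\begin{theorem}\label{main}
Let $r\ge1$ and let $G$ be a connected graph of diameter $D\ge7r$. Then
\[
\lambda_2(G^{(r)})\ge\cos\Big(\frac{2\pi r}{D-3r+2}\Big)\left(\sum_{i=0}^r\sqrt{\delta^{(i)}\delta^{(r-i)}}+\sum_{i=0}^{r-1}\sqrt{\sigma^{(i)}\sigma^{(r-1-i)}}\right).
\]
\end{theorem}

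If $G$ is $(q+1)$-regular with girth above $2r$, the second factor is $F_r(q)$. For $r=\e D$ the first factor is $1-O(\e^2)$, with an absolute constant. This order cannot be improved: for the $n$-cycle the second factor is $2r+1$, while $\lambda_2(G^{(r)})=\sum_{|j|\le r}\cos(2\pi j/n)$. By comparison, the proof in \cite{AR} estimates its error with $r$ held fixed, and it uses even moments, which control $\max(\lambda_2,|\lambda_n|)$.

The next bound allows leaves, and makes no assumption on short cycles.

\begin{theorem}\label{growth}
Let $q\ge1$ be real and $R>3r$. Suppose that $|S_R(o)|\ge q^R$ for some vertex $o$ of $G$, and put $\Gamma=\max_v\max_{0\le i\le r}|S_i(v)|/q^i$. Then
\[
\lambda_2(G^{(r)})\ge\frac{R-3r}{R+1}\;\Gamma^{-\frac{5r}{2(R-3r)}}\;F_r(q).
\]
\end{theorem}

\begin{corollary}\label{opt}
Fix $r\ge1$ and $q>1$, and let $G_n$ have $n$ vertices, $n\to\infty$.
\begin{enumerate}
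\item[(a)] Suppose that $G_n$ has maximum degree $n^{o(1)}$, and that some ball of radius $(1+o(1))\log_qn$ has $n^{1-o(1)}$ vertices. (The latter holds if the average distance is at most $(1+o(1))\log_qn$.) Then $\lambda_2(G_n^{(r)})\ge F_r(q)-o(1)$.
\item[(b)] Suppose that $G_n$ is $(q+1)$-regular and $\max(\lambda_2(G_n),|\lambda_n(G_n)|)\le2\sqrt q+o(1)$. Then $G_n$ satisfies the hypotheses of (a), and $\lambda_2(G_n^{(r)})\to F_r(q)$.
\end{enumerate}
\end{corollary}

Random regular graphs satisfy (b) by Friedman's theorem \cite{friedman}. So (a) is best possible for every $r$ and every integer $q\ge2$. The conclusion $\lambda_2=(1+o_q(1))(r+1)q^{r/2}$ was proved in \cite{AR} for Ramanujan graphs of girth above $2r$.

\subsection{Powers of Erd\H{o}s--R\'enyi graphs}

\begin{theorem}\label{ER}
Fix $d>1$ and $\e>0$ with $\e\log d<1/4$. Let $G\sim ER(n,d/n)$ and $1\le r=r_n\le\e\log n$.
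\begin{enumerate}
\item[(a)] We have
\[
\lambda_2(G^{(r)})=\Big(\frac{r}{1-d^{-1/2}}+o_\PP(\log n)\Big)d^{r/2},
\]
and $|\lambda_n(G^{(r)})|$ is bounded above by an expression of the same form.
\item[(b)] If $r\ge2$, then whp $\lambda_2(G^{(r)})\ge c_d\,\frac{\log n}{\log\log n}\,d^{r/2}$, where $c_d>0$ depends only on $d$.
\end{enumerate}
\end{theorem}

Thus $\lambda_2(G^{(r)})=(\log n)^{1+o(1)}d^{r/2}$ throughout the range $2\le r\le\e\log n$. When $r$ is of order $\log n$,
\[
\lambda_2(G^{(r)})\big/F_r(d)\longrightarrow\frac d{d-1}\quad\text{in probability.}
\]
When $r=(\log n)^\gamma$ with $0<\gamma<1$, this ratio tends to infinity.

\begin{remark}
For $a,b>0$ with $(a-b)^2<2(a+b)$, the block model $SBM(n,a/n,b/n)$ is contiguous to $ER(n,d/n)$ with $d=(a+b)/2$ \cite{MNS}. So Theorem \ref{ER} also holds for it when $d>1$.
\end{remark}

The main work is a sharp norm estimate for the centered path matrices of \cite{mas}. For a symmetric $n\times n$ matrix $X$, let $P_j(X)_{xy}=\sum_\gamma X_\gamma$. Here $\gamma$ runs over the paths of length $j$ from $x$ to $y$ in the complete graph, and $X_\gamma=\prod_{e\in\gamma}X_e$. In particular $P_0(X)=I$.

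\begin{theorem}\label{norm}
Fix $d>1$ and $C_0>0$. Let $A$ be the adjacency matrix of $G\sim ER(n,d/n)$, and let $Y=A-\E A$. Uniformly in $0\le r\le C_0\log n$,
\[
\E\|P_r(Y)\|\le(r+o(\log n))\,d^{r/2}.
\]
\end{theorem}

The prefactor in \cite{mas} is $n^{o(1)}$, and in the nonbacktracking analogue \cite{BLM} it is a higher power of $\log n$.

\section{Open problems}

\begin{itemize}
\item Theorem \ref{growth} measures growth at a scale $R$ much larger than $r$. Does the scale $r$ suffice? That is, for fixed $r$, do large connected graphs of bounded degree satisfy $\lambda_2(G^{(r)})\ge(r+1-o_m(1))\sqrt m$, where $m$ is the average degree of $G^{(r)}$? We have neither proved nor disproved this.
\item For $r=o(\log n)$, Theorem \ref{ER} determines $\lambda_2$ only up to a factor $\log\log n$. What is the exact order? And what happens when $\e\log d\ge1/4$?
\item Is $\lambda_2(G_n^{(r)})\sim F_r(q)$ for all nonbipartite Ramanujan graphs when $r$ grows, say for all $r=o(\log n)$?
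\end{itemize}

\section{Proofs}

We use the following consequence of the min--max principle several times. If the supports of two nonzero functions $f_1,f_2$ are at distance more than $r$, then
\begin{equation}\label{two}
\lambda_2(G^{(r)})\ge\min_{i=1,2}\ \langle f_i,A^{(r)}f_i\rangle/\|f_i\|^2 .
\end{equation}

\subsection{Proof of Theorem \ref{main}}

We refine the device of \cite{AR}, in which a step of $G^{(r)}$ first shortens and then extends a walk in $G$. Put $e_{2i}=\delta^{(i)}$, $e_{2i+1}=\sigma^{(i)}$ and $R=\lfloor(D-r-1)/2\rfloor$. Fix a vertex $o$. Consider a walk $x_0,x_1,\dots,x_s=o$ with $r\le s\le R$, and define
\[
C_{2i}=B_i(x_{r-i}),\qquad C_{2i+1}=B_i(x_{r-i})\cup B_i(x_{r-i-1}),\qquad C_{-1}=\emptyset.
\]
Then $C_0\subseteq C_1\subseteq\dots\subseteq C_{2r}=B_r(x_0)$, and
\begin{align*}
C_{2i}\setminus C_{2i-1}&=\{v:\dist(x_{r-i},v)=i,\ \dist(x_{r-i+1},v)\ge i\}&&(1\le i\le r),\\
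C_{2i+1}\setminus C_{2i}&=\{v:\dist(x_{r-i-1},v)=i,\ \dist(x_{r-i},v)=i+1\}&&(0\le i<r).
\end{align*}
So $|C_k\setminus C_{k-1}|\ge e_k$ for $0\le k\le2r$. Each vertex of $C_k\setminus C_{k-1}$ is joined to $o$ by a walk of length exactly $s-r+k$.

Let $T$ be the matrix indexed by $\{r,\dots,R\}$ with $T_{st}=e_{t-s+r}$ for $|t-s|\le r$, and $T_{st}=0$ otherwise. The sets $C_k\setminus C_{k-1}$ are disjoint. Iterating the construction therefore gives at least $(T^j\one)_s$ distinct walks of length $j$ in $G^{(r)}$, all inside $B_R(o)$. Letting $j\to\infty$, the restriction of $A^{(r)}$ to $B_R(o)$ has top eigenvalue at least the spectral radius $\rho(T)$.

For $\lambda>\rho(T)$, the vector $y=(\lambda-T)^{-1}\one$ is positive and $Ty\le\lambda y$. By the AM--GM inequality, for every real vector $a$,
\[
\sum_{s,t}a_sa_t\sqrt{T_{st}T_{ts}}\le\sum_{s,t}T_{st}\,a_s^2\,y_t/y_s\le\lambda\|a\|^2 .
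\]
Take the usual sine vector (cf.\ \cite{fr93}): $a_s=\sin(\pi(s-r+1)/m)$ for $r\le s\le R$, where $m=R-r+2>2r$, and $a_s=0$ otherwise. The sine is nonpositive on the two neighboring half-periods. Hence $a_{s+j}+a_{s-j}\ge2\cos(\pi j/m)a_s$ for $r\le s\le R$ and $|j|\le r$. It follows that
\[
\rho(T)\ge\cos(\pi r/m)\sum_{k=0}^{2r}\sqrt{e_ke_{2r-k}} .
\]
We have $m\ge(D-3r+2)/2$. The balls of radius $R$ about two vertices at distance $D$ are more than $r$ apart, so \eqref{two} completes the proof. \qed

\subsection{Proof of Theorem \ref{growth}}

Averaging by entropy goes back in this subject to \cite{AHL,hoory,BR}, and square roots of probabilities serve as test functions in \cite{jiang}. We apply these ideas to a random geodesic.

Fix a breadth-first search tree rooted at $o$. Let $X_R$ be uniform on $S_R(o)$, let $X_u$ be its ancestor at depth $u$, and let $H_u$ be the entropy of $X_u$. For $0\le u<R$ put $\xi_u=H_{u+1}-H_u-\log q$. Then $\sum_u\xi_u\ge0$. Since $H_{u+i}-H_u=H(X_{u+i}\mid X_u)$, any at most $r$ consecutive terms $\xi_u$ have sum at most $\log\Gamma$. Note that $\Gamma\ge1$.

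For $x$ at depth $u$ let $\pi(x)=\PP(X_u=x)$. For an integer interval $I\subseteq[0,R]$, let $f_I$ equal $\sqrt\pi$ at the depths in $I$ and $0$ elsewhere, so that $\|f_I\|^2=|I|$. Suppose $i+j\in\{r-1,r\}$. Vertices $x,y$ at depths $u+i,u+j$ with a common ancestor $v$ at depth $u$ are adjacent in $G^{(r)}$. By Jensen's inequality, used twice, the sum of $\sqrt{\pi(x)\pi(y)}$ over these pairs is
\[
\sum_v\pi(v)\Big(\sum_x\sqrt{\pi(x\mid v)}\Big)\Big(\sum_y\sqrt{\pi(y\mid v)}\Big)
\ge\exp\Big(\frac{H_{u+i}+H_{u+j}}2-H_u\Big)=:\Phi_{ij}(u).
\]
The two depths determine $i+j$ by parity, and then determine $(u,i,j)$. So no pair is counted twice, and
\[
\langle f_{[a,b]},A^{(r)}f_{[a,b]}\rangle\ge\sum_{u=a}^{b-r}\ \sum_{i+j\in\{r-1,r\}}\Phi_{ij}(u).
\]

Write $\lambda=\lambda_2(G^{(r)})$, which is positive by \eqref{two}. Let $c$ be the least index for which $f_{[0,c]}$ has Rayleigh quotient above $\lambda$, with $c=R+1$ if there is none. By minimality and \eqref{two}, both $f=f_{[0,c-1]}$ and $f=f_{[c+r+1,R]}$ satisfy $\langle f,A^{(r)}f\rangle\le\lambda\|f\|^2$. With $U=[0,R-r]\setminus[c-r,c+r]$ we obtain
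\begin{equation}\label{U}
\lambda(R+1)\ge\sum_{i+j\in\{r-1,r\}}\ \sum_{u\in U}\Phi_{ij}(u),\qquad |U|\ge R-3r.
\end{equation}
For $0\le k<r$, the complement of $U+k$ in $[0,R-1]$ splits into at most five intervals of at most $r$ points each. Hence $\sum_{u\in U}\xi_{u+k}\ge-5\log\Gamma$. The average of $H_{u+i}-H_u$ over $U$ is therefore at least $i\log q-5i\log\Gamma/|U|$. By Jensen's inequality,
\[
\sum_{u\in U}\Phi_{ij}(u)\ge|U|\,q^{(i+j)/2}\,\Gamma^{-5r/(2|U|)} .
\]
Substituting this in \eqref{U} proves the theorem. \qed

\subsection{Proof of Corollary \ref{opt}}

(a) If the average distance is $\ell$, then by Markov's inequality some ball of radius $\ell+1$ has at least $n/(\ell+1)$ vertices. This proves the parenthetical claim. Under the hypotheses, some sphere of radius $R\le(1+o(1))\log_qn$ has size $n^{1-o(1)}$. Write this size as $q_n^R$, so that $q_n\ge q-o(1)$. The degree bound gives $R\to\infty$ and $\Gamma=n^{o(1)}=q_n^{o(R)}$. Theorem \ref{growth} yields $\lambda_2\ge(1-o(1))q_n^{-o(1)}F_r(q_n)\ge F_r(q)-o(1)$.

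(b) Let $W_j$ be the matrix counting nonbacktracking walks of length at most $j$. Then $W_j=p_j(A)$, where $p_0=1$, $p_1=x+1$ and $p_j=xp_{j-1}-qp_{j-2}$. In terms of Chebyshev polynomials of the second kind,
\[
p_j(2\sqrt q\,x)=q^{j/2}U_j(x)+q^{(j-1)/2}U_{j-1}(x).
\]
So $W_r$ has norm at most $F_r(q)+o(1)$ on $\one^\perp$. For $R=\lceil\log_qn\rceil$, a column of $W_R$ has sum $\Theta(n)$ and squared norm at most $O(n)+q^{R+o(R)}=n^{1+o(1)}$. By Cauchy--Schwarz its support has size $n^{1-o(1)}$ (compare \cite{LP}). Thus (a) applies.

For the upper bound, let $Z$ be the set of vertices whose $r$-ball contains a cycle. By Ab\'ert, Glasner and Vir\'ag \cite[Theorem 1]{AGV}, graphs as in (b) have $o(n)$ cycles of each fixed length. Hence $|Z|=o(n)$. We have $0\le A^{(r)}\le W_r$ entrywise, with $A^{(r)}=W_r$ in the rows outside $Z$.

We now use a standard (IMS) localization. Let $f\perp\one$ be a unit vector and fix $L$. Put $\varphi(x)=\frac\pi2\min(1,\dist(x,Z)/L)$, $f_1=f\cos\varphi$ and $f_2=f\sin\varphi$. Since $1-\cos(\varphi(x)-\varphi(y))=O(L^{-2})$ when $\dist(x,y)\le r$,
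\[
\langle f,A^{(r)}f\rangle=\sum_{i=1}^2\langle f_i,A^{(r)}f_i\rangle+O(L^{-2})
\le\langle|f_1|,W_r|f_1|\rangle+\langle f_2,W_rf_2\rangle+O(L^{-2}).
\]
The vectors $|f_1|$ and $f_2-f$ are supported on $o(n)$ vertices. So $|f_1|$ and $f_2$ have projections of norm $o(1)$ on the constants. As $\|f_1\|^2+\|f_2\|^2=1$, the right side is at most $F_r(q)+o(1)+O(L^{-2})$. Let $n\to\infty$ and then $L\to\infty$. \qed

\subsection{Proof of Theorem \ref{norm}}

We use the trace method, encoding walks by their old and new parts as in \cite{FK,mas,BLM}. A sharp constant requires a moment whose order is a large multiple of $\log n$. At that order rare dense subgraphs have to be excluded, and Step 1 does this without destroying the centering.

Write $p=d/n$, $L=\log n$ and $\theta=d^{-1/2}$, and assume $r\ge1$. Fix $\kappa,\zeta>0$ and set
\[
K=2\lceil\kappa L/2\rceil,\qquad g=\lceil L^{0.9}\rceil,\qquad\ell=\lceil L^{0.5}\rceil.
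\]
Implicit constants may depend on $d,C_0,\kappa,\zeta$, and $n$ is large. Call a graph \emph{thin} if each of its balls of radius $g$ induces a subgraph of cycle rank at most $3$. Subgraphs of thin graphs are thin.

\head{Step 1: reduction to thin graphs.}
Let $m=L^2$. Sample $G'\sim ER(n,mp)$, with adjacency matrix $A'$, and obtain $G$ by keeping each edge with probability $1/m$. Put $X=A-A'/m$. Given $G$, the variables $X_e$ are independent. Checking the cases $A_e=0,1$ gives $\E[X_e\mid G]=\frac{1-1/m}{1-p}Y_e$. Since $P_r$ is multilinear of degree $r=o(m)$, Jensen's inequality gives
\[
\E\|P_r(Y)\|\le(1+o(1))\,\E\|P_r(X)\|.
\]

A graph that is not thin contains a connected subgraph of cycle rank $4$ with at most $8g+4$ edges. There are $e^{O(g\log g)}$ isomorphism types of these. Each has at most $n^{-3}(md)^{8g+4}$ expected copies in $G'$. So $G'$ fails to be thin with probability at most $n^{-3+o(1)}$. By orthogonality, $\E\|P_r(X)\|_F^2\le nd^r$. By Cauchy--Schwarz, the failure event contributes $o(d^{r/2})$ to $\E\|P_r(X)\|$.

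Given $G'$, the $X_e$ are independent and centered, and $|\E[X_e^t\mid G']|\le A'_e/m$ for $t\ge2$. Define a \emph{shape} to be a closed walk, up to relabeling of vertices, with the following properties. It is a concatenation of $K$ paths of length $r$, called \emph{segments}. Its graph $H$ is thin. It traverses every edge of $H$ at least twice.

Call a step a \emph{repeat} if its edge has already been traversed at least twice. If $H$ has $e$ edges and cycle rank $\chi$, there are $\rho=Kr-2e$ repeats and at most $n^{e+1-\chi}$ labelings. Hence
\[
\E\big[\one_{G'\text{ thin}}\tr P_r(X)^K\big]\le n\,d^{Kr/2}\sum_{\text{shapes}}n^{-\chi}\theta^\rho .
\]
Call $n^{-\chi}\theta^\rho$ the \emph{weight} of a shape. We shall prove that
\begin{equation}\label{goal}
\text{the total weight of all shapes is }O\big((r+\zeta L)^K\big).
\end{equation}
This gives $\E\|P_r(Y)\|\le(1+o(1))e^{1/\kappa}(r+\zeta L)d^{r/2}$. The theorem follows by letting $\kappa\to\infty$ and $\zeta\to0$.

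\head{Step 2: most segments are ordinary.}
Label the vertices in order of appearance, let $x_0$ be the first, and reveal the segments one at a time. Consider a segment that starts at $x$. An edge is \emph{old} if it was traversed earlier. It is \emph{odd} or \emph{even} according to the number of earlier traversals. A step along an even old edge is a repeat.

Define the \emph{return path} $Q$ as follows. Start at $x$. While the current vertex has exactly one odd edge besides the one just used, follow that edge, for at most $r$ steps in all. No vertex can be visited twice.

Call the segment \emph{ordinary} if it consists of a path $\sigma$ of old edges followed by a \emph{run} of new vertices, either of which may be empty, and one of the following holds:
\begin{enumerate}
\item[(i)] $\sigma$ contains at least $\ell$ repeats;
\item[(ii)] $\sigma$ follows an initial piece of $Q$ and afterwards makes only repeats.
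\end{enumerate}
Otherwise call it \emph{exceptional}. An ordinary segment is determined by $\sigma$.

\begin{lemma}\label{exc}
A shape has at most $13\chi\ell$ exceptional segments.
\end{lemma}

\begin{proof}
Obtain $J$ from $H$ by repeatedly deleting leaves other than $x_0$. Call $x_0$ and the vertices of degree at least $3$ in $J$ \emph{nodes}. They cut $J$ into at most $3\chi$ \emph{threads}, whose interior vertices have degree $2$ in $J$. The first and last $\ell$ edges of each thread are \emph{guard edges}. At most $12\chi\ell$ segments make a first or second traversal of a guard edge. At most $\chi$ segments contain a \emph{closing step}, that is, a step along a new edge to a vertex already visited. We show that every other segment is ordinary.

Such a segment is an old path $\sigma$ followed by a run. Let $P$ be the path in $H$ from $x$ to $J$. An edge outside $J$ is a bridge, so it is odd exactly when it lies on $P$. The odd edges have even degree at every vertex, except at $x$ and $x_0$ when these differ. Hence, if $P$ ends inside a thread, it cuts that thread into one part that is entirely odd and one that is entirely even. The path $Q$ follows $P$ and then the odd part, at least until it reaches a node or has length $r$.

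So up to its first node, if there is one, $\sigma$ follows $Q$ and then uses only even edges. After that node, $\sigma$ stays in $J$ for a while and then possibly leaves $J$ for good. Its first $\ell$ steps in $J$ after the node are on guard edges, so they are repeats. Its steps after leaving $J$ avoid $P$, so they are repeats too. Thus (i) or (ii) holds.
\end{proof}

\head{Step 3: counting the choices.}
The graph $H$ has $O(L^2)$ vertices, and at most $8$ paths of length at most $g$ join any two of them. Cutting a path into pieces of length $g$ shows that at most
\[
\Pi=O(L^2)^{\lceil r/g\rceil}\le\exp(L^{0.2})
\]
paths of length at most $r$ start at any vertex.

An exceptional segment with $c$ closing steps splits into $c+1$ blocks. Each block is an old path, a run and (except for the last block) a closing step, and so has at most $\Pi L^{O(1)}$ possibilities. Fix $\chi$. By Lemma \ref{exc}, the positions and contents of all exceptional segments account for at most $\exp(O(\chi L^{0.7}))\le n^{\chi/2}$ choices.

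Next fix the past of an ordinary segment. Let $\omega$ be the sum of $\theta^{\#\text{repeats in }\sigma}$ over the possible $\sigma$. In the graph of old edges, put
\[
b_t(Q)=\sum_{u:\,\dist(u,Q)\le t}(\deg u-2)_+ .
\]
Leaves of this graph are endpoints of segments, so $b_t(Q)\le K+2\chi$. We claim that
\begin{equation}\label{omega}
\omega\le r+O(1)+16(\chi+1)\sum_{t\ge1}\theta^t\,b_t(Q).
\end{equation}

Paths of type (i) contribute at most $\Pi\theta^\ell\le1$. The initial pieces of $Q$ contribute at most $r+1$. The \emph{detour} of an old path from $x$ is the part after its longest common initial piece with $Q$. The remaining paths contribute at most $\sum_{1\le t<\ell}\theta^tN_t$, where $N_t$ counts the old paths from $x$ with detour of length $t$. A nontrivial path ending at $u$ has at most $\deg u-1$ extensions by one step. For a proper initial piece of $Q$, one of the extensions continues along $Q$. Induction on $t$ therefore gives
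\[
N_t\le2+\sum_{\sigma'}\big(\deg(\text{end of }\sigma')-2\big)_+ ,
\]
where $\sigma'$ runs over the old paths from $x$ with detour shorter than $t$.

It remains to see that at most $16(\chi+1)$ of the paths $\sigma'$ end at a given $u$. Their union has no leaves other than $x$ and $u$, so it has at most $2\chi$ vertices of degree at least $3$. Every vertex at which one of their detours starts is of this kind, except possibly $x$ and the one farthest along $Q$. For each of these at most $2\chi+2$ vertices, thinness allows at most $8$ detours to $u$. This proves \eqref{omega}.

Summing over the segments from last to first, we find that the shapes of cycle rank $\chi$ have total weight at most
\begin{equation}\label{rough}
n^{-\chi/2}\big(C(\chi+1)^2L\big)^K
\end{equation}
for a constant $C$. Since $K=O(L)$, there is a constant $\chi_0$ such that the shapes with $\chi>\chi_0$ have total weight at most $(\zeta L)^K$. From now on $\chi\le\chi_0$.

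By \eqref{omega}, there are constants $T$ and $\eta>0$ such that $b_T(Q)\le\eta K$ implies $\omega\le r+\zeta L$. Call a shape \emph{crowded} if $b_T(Q)>\eta K$ for one of its return paths. The shapes that are not crowded have total weight at most $(\chi_0+1)(r+\zeta L)^K$.

\head{Step 4: crowded shapes are negligible.}
Take a crowded shape and a return path $Q$ that witnesses this. Restart the closed walk at the start of the corresponding segment. Extend $Q$ to length $r$ by new vertices, and insert it and its reversal as two initial segments. The result is a shape with $K+2$ segments and the same $\chi$, and $\rho$ has grown by at most $2r$. The map is at most $K$-to-one, and $K\theta^{-2r}=e^{O(K)}$. So \eqref{goal} follows from the next lemma, with $\beta$ small.

\begin{lemma}
Fix $\beta>0$. Consider the shapes with $K+2$ segments and $\chi\le\chi_0$ whose first segment $Q_0$ satisfies $b_T(Q_0)>\eta K$ in the final graph $H$. Their total weight is $O((\beta L)^K)$.
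\end{lemma}

\begin{proof}
Lemma \ref{exc}, \eqref{omega} and \eqref{rough} remain true for $K+2$ segments, and with $\sqrt\theta$ in place of $\theta$, after changing constants. If $\rho>C_1K$, then $\theta^\rho\le\theta^{C_1K/2}(\sqrt\theta)^\rho$. So we may discard the shapes with $\rho>C_1K$, for a large constant $C_1=C_1(\beta)$.

Let the parent of a vertex be the vertex from which it was first entered. This defines a spanning tree of $H$, rooted at $x_0$ and containing $Q_0$. For each endpoint of each of the $\chi$ non-tree edges, \emph{mark} its ancestor $T$ generations up, or the root if there is no such ancestor. Give \emph{level} $0$ to the vertices of $Q_0$ and level $1$ to the other marked vertices. Give each remaining vertex the level of its parent plus one. There are $L^{O(1)}$ choices for the labels of the marked vertices. Once these are fixed, the level of a vertex is known as soon as it appears.

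Every vertex $u$ within distance $T$ of $Q_0$ has level at most $T'=2T+1$. Indeed, a shortest path from $u$ to $Q_0$ either lies in the tree, or reaches an endpoint of a non-tree edge along at most $T$ tree edges. In the second case $u$ has a marked ancestor at most $2T$ generations up.

Let $a_t$ be the number of ordinary segments whose old path ends at level at most $t$. The exceptional segments contain $o(K)$ runs in all. The quantity $\deg u-2$ is at most the number of runs issuing from $u$ plus the number of non-tree edges at $u$. Hence $a_{T'}\ge\eta K/2$. A vertex with level in $[1,t]$ is either among the first $t$ vertices of a run issuing from level at most $t-1$, or lies fewer than $t$ steps after a marked vertex on its run. So
\begin{equation}\label{levels}
\#\{u:1\le\text{level}(u)\le t\}\le t\,(a_{t-1}+o(K)).
\end{equation}
Put $\eta_{T'}=\eta/2$, and choose constants $0<\eta_{t-1}\le\eta_t/2$ for $t=T',\dots,1$ in turn, as specified below. Classify the shapes by the least $t$ with $a_t\ge\eta_tK$.

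\emph{Case $t\ge1$.} At least $a_t-a_0\ge\eta_tK/2$ ordinary segments have an old path ending at a level in $[1,t]$. There are at most $2^{K+2}$ choices for which segments these are. By \eqref{levels}, each has at most $2T'\eta_{t-1}K$ possible endpoints for its old path, and each endpoint allows at most $2^{\chi_0}$ paths. We bound the other segments as in Step 3. The total weight is at most
\[
(C_2L)^K(C_2\eta_{t-1})^{\eta_tK/2},
\]
provided $C_2\eta_{t-1}\le1$, where $C_2$ does not depend on $\eta_0,\dots,\eta_{T'-1}$. We choose $\eta_{t-1}$ so small that this is at most $(\beta L)^K$.

\emph{Case $t=0$.} Let $y_1,\dots,y_{a_0}\in Q_0$ be the ends of the old paths counted by $a_0$, in time order, and let $y_0=x_0$. Call a vertex of $Q_0$ a \emph{portal} if it is connected to another vertex of $Q_0$ in $H-E(Q_0)$. A component of $H-E(Q_0)$ with $c$ vertices of $Q_0$ adds at least $c-1$ to the cycle rank. So there are at most $2\chi_0$ portals, and $L^{O(1)}$ choices for them.

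Let $\tau_i$ be the number of steps along edges of $Q_0$ between the visits to $y_{i-1}$ and $y_i$. Then $y_i$ is within distance $\tau_i$, along $Q_0$, of $y_{i-1}$ or of a portal. Moreover $\sum_i\tau_i\le2r+\rho=O(K)$. So there are only $e^{O(K)}$ possibilities for the whole sequence $(y_i)$, together with the segments to which it refers. Given this information, each of these $a_0\ge\eta_0K$ segments has at most $2^{\chi_0}$ options. The total weight is at most $e^{O(K)}L^{(1-\eta_0)K}$, which is below $(\beta L)^K$ for large $n$.
\end{proof}

This proves \eqref{goal}, and with it Theorem \ref{norm}. \qed

\subsection{Proof of Theorem \ref{ER}}

Keep $p=d/n$ and $L=\log n$, and put
\[
M=\sum_{j=0}^rP_j(Y),\qquad
\Lambda=\sum_{j=0}^r(j+1)d^{j/2}=\Big(\frac r{1-d^{-1/2}}+O(1)\Big)d^{r/2}.
\]
Theorem \ref{norm} gives
\begin{equation}\label{EM}
\E\|M\|\le\Lambda+o(L)\,d^{r/2}.
\end{equation}
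We show that $\lambda_2(M)$ is asymptotically at least $\Lambda$, and that $A^{(r)}$ is close to a rank-one perturbation of $M$.

Note that $\E Y_e=0$, and $0\le\E Y_e^t\le p$ for $t\ge2$. So monomials in $Y$ have nonnegative means. The covariance of two monomials is zero if they share no edge, and is always at most the mean of their product.

\begin{lemma}\label{crude}
Let $k=O(\sqrt L)$, and fix $k$ lengths, each at most $r$, with sum $l$. The sum of $\E[Y_{\gamma_1}\cdots Y_{\gamma_k}]$ over all $k$-tuples of paths with these lengths and connected union is at most $nL^{O(k)}d^{l/2}$.
\end{lemma}

\begin{proof}
A nonzero term covers every edge of the union at least twice, so the union has $e\le l/2$ edges. Let $\chi$ be its cycle rank. Its leaves are endpoints of the $\gamma_i$. With these endpoints marked, it is therefore a subdivision of a multigraph with $O(k+\chi)$ edges, and it has $L^{O(k+\chi)}$ possible isomorphism types. Each type carries at most $2^{k\chi}$ tuples. Each tuple, summed over labelings, contributes at most $n^{1-\chi}d^e$. Now sum over $\chi$, using $2^kL^{O(1)}=o(n)$.
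\end{proof}

\begin{lemma}\label{lower}
Whp, $\lambda_2(M)\ge(1-o(1))\Lambda$.
\end{lemma}

\begin{proof}
Let $k\sim\sqrt L$ be odd. In the expansion of $\E\tr M^k$ we keep only the following closed walks, which trace out a tree. Segment $s$ makes $a_s$ steps towards the starting vertex and then $b_s$ steps to new vertices, where $a_s+b_s\le r$. Every edge is used exactly twice. So each feasible sequence $(a_s,b_s)$ contributes $(1-o(1))\,n\prod_sd^{(a_s+b_s)/2}$.

Let the first two pairs be $(0,r)$ and $(\lfloor r/2\rfloor,\lfloor r/2\rfloor)$, and let the last be $(r,0)$. The sequence is feasible whenever the other $k-3$ increments $b_s-a_s$ have sum zero and nonnegative partial sums. Draw those pairs independently, with probabilities $d^{(a+b)/2}/\Lambda$. The increments are symmetric and $k-3$ is even, so by Cauchy--Schwarz their sum is zero with probability at least $1/(2kr+1)$. In that event, some cyclic shift has nonnegative partial sums. Hence
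\[
\E\tr M^k\ge(1-o(1))\,\frac{n\,d^{r+\lfloor r/2\rfloor}\Lambda^{k-3}}{k(2kr+1)}\ge n\Lambda^kL^{-O(1)}.
\]
By Lemma \ref{crude}, the variance of $\tr M^k$ is at most $nL^{O(k)}d^{kr}\le n^{1+o(1)}\Lambda^{2k}$. So whp $\tr M^k\ge n\Lambda^kL^{-O(1)}$.

By \eqref{EM}, whp $\lambda_1(M)^k\le(L^2\Lambda)^k=n^{o(1)}\Lambda^k$. As $k$ is odd, $\tr M^k\le\lambda_1(M)^k+(n-1)\lambda_2(M)^k$. Therefore whp $\lambda_2(M)\ge\Lambda L^{-O(1/k)}=(1-o(1))\Lambda$.
\end{proof}

We need two known facts about neighborhoods. First, since $\e\log d<1/4$, whp no ball of radius $r$ in $G$ contains more than one cycle \cite[Lemma 4.2]{mas}. Second, let $Z_a$ be the number of vertices at distance $a$ from a fixed set of $s$ vertices. It is independent of the edges inside the set, and is dominated by generation $a$ of a Galton--Watson process with $\mathrm{Bin}(n,p)$ offspring and $s$ ancestors. The standard moment bound for supercritical processes gives
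\begin{equation}\label{GW}
(\E Z_a^6)^{1/6}\le C_d\,s\,d^a\qquad(a\ge0).
\end{equation}

\begin{lemma}\label{rank}
There is a random vector $w$ such that $\|A^{(r)}-M-ww^T\|=O_\PP(\sqrt r\,d^{r/2})$.
\end{lemma}

\begin{proof}
\emph{From distances to paths.} Let $\Xi=\sum_{j\le r}P_j(A)-A^{(r)}$, and assume that every $r$-ball has at most one cycle. If $\Xi_{xy}\ne0$, then two paths of length at most $r$ join $x$ and $y$, and both lie in $B_r(x)\cap B_r(y)$. They differ only in taking the two arcs of a cycle $C$, which is the unique cycle of both balls. So $\Xi$ is a block diagonal $0/1$ matrix, with one block for each cycle.

If $C$ has length $s$, one of the arcs has length at least $s/2$, so $\dist(x,C)+\dist(y,C)\le r-s/2$. The block of $C$ thus has at most $m_C=\sum_{a+b\le r-s/2}Z_aZ_b$ nonzero entries, where $Z_a$ refers to $V(C)$. The expected number of $s$-cycles is at most $d^s$. By \eqref{GW},
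\[
\E\sum_Cm_C^3\le\sum_{s\ge3}d^s\cdot O\big(s^2r\,d^{r-s/2}\big)^3=O(r^3d^{3r}).
\]
Hence $\|\Xi\|\le\max_C\sqrt{m_C}=O_\PP(\sqrt r\,d^{r/2})$.

\emph{Centering.} Put $h_a=P_a(Y)\one$. We claim that for $1\le j\le r$,
\begin{equation}\label{expand}
P_j(A)=P_j(Y)+\frac1n\sum_{a+b<j}d^{j-a-b}h_ah_b^T+R_j,\qquad\E\|R_j\|_F^2\le L^{O(1)}d^{2j}/n.
\end{equation}
Let $x\ne y$. Substituting $A_e=Y_e+p$ writes $(P_j(A)-P_j(Y))_{xy}$ as $\sum_Fc_FY_F$. Here $F$ is a set of $f<j$ edges, and $c_F$ is $p^{j-f}$ times the number of $x$--$y$ paths of length $j$ containing $F$. The monomials $Y_F$ are orthogonal, and $\E Y_F^2\le p^f$. A set $F$ with $c_F\ne0$ consists of a path of some length $a\ge0$ from $x$, a path of some length $b\ge0$ from $y$, and $t\ge0$ further paths, all disjoint.

Given $f$ and $t$, there are at most $j^{t+1}n^{f+t}$ such sets, and $c_F\le(2j)^td^{j-f}n^{-t-1}$. So the terms with $t\ge1$ have second moment at most $L^{O(1)}d^{2j}n^{-3}$ in each entry. For $t=0$ we have $c_F=(1+O(j^2/n))\,d^{j-a-b}/n$, and the correction $O(j^2/n)$ contributes even less.

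To obtain $h_a(x)h_b(y)$, we must add the terms $Y_\gamma Y_{\gamma'}$ in which the path $\gamma$ from $x$ meets the path $\gamma'$ from $y$. These include all terms with $x=y$. By Lemma \ref{crude} with $k=4$, they form a matrix whose expected squared Frobenius norm is at most $nL^{O(1)}d^{a+b}$. Multiplying by $(d^{j-a-b}/n)^2$ completes the proof of \eqref{expand}. In particular $\|\sum_jR_j\|=o_\PP(d^{r/2})$.

\emph{Extracting the rank-one part.} Put
\[
u_a=\frac{h_a}{\sqrt{nd^a}},\qquad w=\Big(\frac{d^{r+1}}{(d-1)n}\Big)^{1/2}\sum_{a=0}^rd^{-a}h_a .
\]
Summing a geometric series gives
\begin{equation}\label{hankel}
\frac1n\sum_{j=1}^r\sum_{a+b<j}d^{j-a-b}h_ah_b^T-ww^T=-\frac{d^{1+r/2}}{d-1}\sum_{a,b=0}^rd^{-|a+b-r|/2}\,u_au_b^T .
\end{equation}
The matrix $(d^{-|a+b-r|/2})_{a,b}$ is symmetric with bounded row sums, so its norm is $O(1)$. By orthogonality, $\E\langle u_a,u_b\rangle$ is $0$ for $a\ne b$ and at most $1$ for $a=b$. By Lemma \ref{crude}, each $\langle u_a,u_b\rangle$ has variance at most $L^{O(1)}/n$. So whp the Gram matrix of the $u_a$ has norm at most $2$, and \eqref{hankel} has norm $O(d^{r/2})$.
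\end{proof}

\begin{proof}[Proof of Theorem \ref{ER}(a)]
By Lemma \ref{lower}, whp $\|M\|\ge\lambda_2(M)\ge\Lambda-o(L)d^{r/2}$. Since $\Lambda=O(Ld^{r/2})$, this gives $\E(\Lambda-\|M\|)_+=o(L)d^{r/2}$. Then \eqref{EM} gives $\E(\|M\|-\Lambda)_+=o(L)d^{r/2}$. So both $\|M\|$ and $\lambda_2(M)$ equal $\Lambda+o_\PP(L)d^{r/2}$. By interlacing,
\[
\lambda_2(M)\le\lambda_2(M+ww^T)\le\|M\|,\qquad|\lambda_n(M+ww^T)|\le\|M\|.
\]
Lemma \ref{rank} and Weyl's inequality transfer these bounds to $A^{(r)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ER}(b)]
Fix a set $U$ of $\lfloor n^{0.9}\rfloor$ vertices, and let $m=\lfloor L/(10\log L)\rfloor$. Each $v\in U$ independently has exactly $m$ neighbors outside $U$ with probability $n^{-0.1+o(1)}$. So whp there are $n^{0.8+o(1)}$ such vertices. Condition on the edges that meet $U$.

For such a vertex $v$, explore $G-U$ from its $m$ neighbors to depth $\lceil r/2\rceil$. The expected size of the exploration is $O(Ln^{1/8})$. With probability $1-o(1)$ it therefore agrees with a Galton--Watson process with $\mathrm{Bin}(n-|U|,p)$ offspring. By Chebyshev's inequality, with probability $1-o(1)$,
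\[
|B_i(v)|\ge md^{i-1}/2\quad\text{for both } i=\lfloor r/2\rfloor\text{ and } i=\lceil r/2\rceil .
\]
By Markov's inequality, whp at least $n^{0.7}$ vertices $v$ have this property. By \eqref{GW} and a union bound, whp every ball of radius $2r+1$ has at most $n^{0.17}d^{2r+1}=o(n^{0.7})$ vertices. So two of these vertices are at distance more than $2r+1$.

For each of the two, every vertex of $B_{\lfloor r/2\rfloor}(v)$ is adjacent in $G^{(r)}$ to every vertex of $B_{\lceil r/2\rceil}(v)$. The restriction of $A^{(r)}$ to the latter ball thus has top eigenvalue at least
\[
\sqrt{|B_{\lfloor r/2\rfloor}(v)|\,|B_{\lceil r/2\rceil}(v)|}\ge md^{r/2-1}/2 .
\]
Now apply \eqref{two}.
\end{proof}

\end{document}
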